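\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\loc}{{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A Liouville theorem for $f$-harmonic maps]{A short proof of the Liouville theorem for $f$-harmonic maps into Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorem of Hua, Liu and Xia for $f$-harmonic maps of finite energy from weighted manifolds into Hadamard spaces. The proof rests on truncation and weak compactness in a Hilbert space. It also shows that the target need not be locally compact.
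\end{abstract}
\maketitle

\section{Introduction}

A smooth function $f$ on an $n$-dimensional Riemannian manifold $(M,g)$ determines the measure $d\mu=e^{-f}dV_g$ and the operator $\Delta_f=\Delta-\nabla f\cdot\nabla$. The triple $(M,g,e^{-f}dV_g)$ is known as a weighted manifold. This paper is about the passage from a Liouville property of the linear operator $\Delta_f$ to a Liouville property of maps from $M$ into Hadamard spaces, that is, complete $\mathrm{CAT}(0)$ spaces.

We write
$$D^f(v,w)=\int_M\langle\nabla v,\nabla w\rangle\,d\mu,\qquad D^f(v)=D^f(v,v).$$
A function $v\in W^{1,2}_{\loc}(M)$ is $f$-subharmonic if $D^f(v,\eta)\le0$ for all nonnegative $\eta\in W^{1,2}(M)$ with compact support. It is $f$-harmonic if both $v$ and $-v$ are $f$-subharmonic. A map into a metric space is $f$-harmonic if it is a local minimizer of the weighted Korevaar-Schoen energy $E^f$ \cite{KS}, which is recalled in Section~\ref{maps}. We identify functions and maps that agree almost everywhere, and $\sup_M$ stands for the essential supremum.

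Kendall \cite{Kendall} discovered that the Liouville theorem for bounded harmonic maps into suitably convex manifolds reduces to the one for bounded harmonic functions. Li-Wang \cite{LiWang} gave an analytic approach, and Kuwae-Sturm \cite{KuwaeSturm} treated metric targets by means of Markov chains. Cheng-Tam-Wan \cite{CTW} obtained the corresponding results for maps of finite energy into Cartan-Hadamard manifolds. For singular targets, the main theorem of Hua-Liu-Xia \cite[Theorem~1.3]{HLX} reads as follows: if $M$ is complete and noncompact and carries no nonconstant bounded $f$-harmonic function, then all $f$-harmonic maps of finite $f$-energy from $M$ into a locally compact Hadamard space are constant. Hua-Keller \cite[Theorem~1.13]{HK} proved the analogue on graphs, again for locally compact targets.

We prove this theorem in a stronger form.

\begin{theorem}\label{main}
Let $(M,g,e^{-f}dV_g)$ be a weighted manifold such that
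\begin{equation}\label{L}
\text{every bounded $f$-harmonic function $h$ with $D^f(h)<\infty$ is constant.}\tag{L}
\end{equation}
Then every $f$-harmonic map of finite $f$-energy from $M$ into an Hadamard space $(Y,d)$ is constant.
\end{theorem}

Neither completeness of $M$ nor local compactness of $Y$ is required. Condition \eqref{L} is also necessary, as the case $Y=\R$ shows. It forces $M$ to be connected, and all manifolds below are taken to be connected.

Brighton \cite{Brighton} proved that bounded $f$-harmonic functions are constant on a complete weighted manifold with $Ric+\nabla^2f\ge0$. Hence local compactness can be removed from \cite[Theorem~1.4]{HLX} as well.

\begin{corollary}
If $M$ is complete and $Ric+\nabla^2f\ge0$, then every $f$-harmonic map of finite $f$-energy from $M$ into an Hadamard space is constant.
\end{corollary}

The proof in \cite{HLX} has two halves. The first shows that the image of the map is bounded. It treats parabolic and nonparabolic manifolds separately, and uses the Royden-Nakai decomposition and Virtanen's theorem. The second is a theorem of Kendall type, proved with massive sets and the Stone-\v{C}ech compactification. Local compactness enters there.

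Our proof replaces both halves by one observation. Let $\{Q_j\}$ be dense in the image of the map $u$, and put $\rho_j=d(u(\cdot),Q_j)$. Then
$$\sup_M\,\inf_j\rho_j=0\ \text{ always},\qquad\text{while}\qquad \inf_j\,\sup_M\rho_j=0\ \text{ only if $u$ is constant.}$$
Proposition~\ref{minimax} says that the two operations can be interchanged, because all the $|\nabla\rho_j|$ lie below the single $L^2$ function $|\nabla u|$. We need no bound on the image, no compactification and no case distinction. We also need no Harnack inequality and no regularity theory for $u$.

The three lemmas used along the way are known, and we include their proofs. Lemmas~\ref{ideal} and \ref{royden} belong to classical potential theory, the second being the bounded case of Royden's decomposition \cite{Royden,SarioNakai}. Lemma~\ref{sub} goes back to Jost \cite[Lemma~5]{Jost} and Eells-Fuglede \cite[Lemma~10.2]{EF}, and its weighted form is in \cite{HLX}. Our contribution is Proposition~\ref{minimax} and its use. The closest earlier ideas that we know of are two. One is the observation in \cite{LiWang} that, under the bounded Liouville property, bounded subharmonic functions attain their suprema at a common ideal point. The other is the construction of harmonic functions on graphs from metrics of finite energy, by Benjamini-Schramm \cite{BS} and Lenz-Puchert-Schmidt \cite{LPS}.

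Although Theorem~\ref{main} no longer depends on them, the two intermediate theorems of \cite{HLX} also have short proofs, which we give at the end.

\begin{theorem}[{\cite[Theorems~1.1 and 1.2]{HLX}}]\label{companion}
Let $u$ be an $f$-harmonic map from a weighted manifold $M$ into an Hadamard space $Y$.
\begin{enumerate}
\item[(i)] Suppose that all bounded $f$-harmonic functions on $M$ are constant. If $Y$ is locally compact and $u$ is bounded, then $u$ is constant.
\item[(ii)] Suppose that all $f$-harmonic functions $h$ on $M$ with $D^f(h)<\infty$ are bounded. If $E^f(u)<\infty$, then $u$ is bounded.
\end{enumerate}
\end{theorem}

Section~\ref{functions} deals with real functions and contains the minimax principle. Section~\ref{maps} recalls the energy of maps and shows that the functions $\rho_j$ are $f$-subharmonic. The theorems are deduced in Section~\ref{liouville}.

\section{$f$-subharmonic functions}\label{functions}

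Fix a small closed geodesic ball $B\subset M$ and set
$$\D=\{v\in W^{1,2}_{\loc}(M):D^f(v)<\infty\},\qquad \|v\|^2=\int_Bv^2\,d\mu+D^f(v).$$
By the Poincar\'e inequality on relatively compact smooth domains, $\D$ is a Hilbert space that embeds continuously in $W^{1,2}_{\loc}(M)$. Let $\D_0$ be the closure in $\D$ of the functions with compact support.

We use two standard facts. First, $\D$ is closed under $\max$ and $\min$, and $\nabla\max\{v,w\}$ equals $\nabla v$ a.e.\ on $\{v\ge w\}$ and $\nabla w$ a.e.\ on $\{v\le w\}$. Second, a bounded sequence in $\D$ that converges in $L^2_{\loc}$ converges weakly in $\D$ to the same limit. If such a sequence lies in $\D_0$, then so does its limit, since closed subspaces are weakly closed.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item[(i)] If $v\in\D$ and $|v|\le|\phi|$ for some $\phi\in\D_0$, then $v\in\D_0$.
\item[(ii)] If $\rho\in\D$ is $f$-subharmonic and $0\le v\in\D_0$, then $D^f(\rho,v)\le0$.
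\end{enumerate}
\end{lemma}

\begin{proof}
Choose compactly supported $\phi_k\to\phi$ in $\D$, and let
$$v_k=\max\{-|\phi_k|,\min\{v,|\phi_k|\}\}.$$
These functions have compact support and satisfy $|v-v_k|\le|\phi-\phi_k|$ and $|\nabla v_k|\le|\nabla v|+|\nabla\phi_k|$. Hence $v_k\to v$ weakly in $\D$, which gives (i). For (ii), take $\phi=v$. Then $v_k\ge0$, so $D^f(\rho,v)=\lim D^f(\rho,v_k)\le0$.
\end{proof}

\begin{lemma}\label{royden}
Assume \eqref{L}. If $w\in\D$ and $0\le w\le1$, then $w-c\in\D_0$ for some constant $c\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\{h_k\}$ be a minimizing sequence for $D^f$ on $w+\D_0$. Truncating $h_k$ to $[0,1]$ increases neither $D^f(h_k)$ nor $|h_k-w|$. By Lemma~\ref{ideal}(i) we may therefore assume $0\le h_k\le1$. The sequence is then bounded in $\D$, and a weak subsequential limit $h$ is a minimizer of $D^f$ on $w+\D_0$ with $0\le h\le1$. Being a minimizer, $h$ is $f$-harmonic, so it is constant by \eqref{L}.
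\end{proof}

The following minimax principle is the core of the proof.

\begin{proposition}\label{minimax}
Assume \eqref{L}. Let $\rho_1,\rho_2,\ldots$ be nonnegative $f$-subharmonic functions with $|\nabla\rho_j|\le G$ for a single function $G\in L^2(M,\mu)$. If $\inf_j\rho_j=0$ a.e., then $\inf_j\sup_M\rho_j=0$.
\end{proposition}

\begin{proof}
Suppose not. After scaling, $\sup_M\rho_j>1$ for every $j$. Put $w_j=\min\{\rho_j,1\}$. We claim that for $c\in[0,1]$,
\begin{equation}\label{claim}
w_j-c\in\D_0\quad\Longrightarrow\quad 1-c=(w_j-c)^+\in\D_0.
\end{equation}
Indeed, $v=(w_j-c)^+$ lies in $\D_0$ by Lemma~\ref{ideal}(i). Its gradient equals $\nabla\rho_j$ a.e.\ on $\{c<\rho_j<1\}$ and vanishes a.e.\ elsewhere. So $D^f(v)=D^f(\rho_j,v)\le0$ by Lemma~\ref{ideal}(ii), and $v$ is constant. It takes the value $1-c$ on $\{\rho_j>1\}$, a set of positive measure. This proves \eqref{claim}.

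Lemma~\ref{royden} provides $c_j\in[0,1]$ with $w_j-c_j\in\D_0$. By \eqref{claim},
$$1-w_j=(1-c_j)-(w_j-c_j)\in\D_0.$$
The function $\psi_k=\max_{j\le k}(1-w_j)$ lies between $0$ and $\sum_{j\le k}(1-w_j)$, so it also belongs to $\D_0$. Moreover $|\nabla\psi_k|\le G$, and $\psi_k$ increases to $1$ a.e. Thus $\{\psi_k\}$ is bounded in $\D$ and converges to $1$ in $L^2_{\loc}$, whence $1\in\D_0$.

It follows that $w_j=1-(1-w_j)\in\D_0$. Now \eqref{claim} with $c=0$ gives $w_j=1$ a.e.\ for every $j$, contrary to $\inf_j\rho_j=0$.
\end{proof}

\begin{remark}
A uniform bound on $D^f(\rho_j)$ cannot replace the majorant $G$. For a counterexample, take $\rho_j(x)=(1-|x-x_j|^{-1})^+$ on unweighted $\R^3$, with $\{x_j\}$ dense.
\end{remark}

\section{$f$-harmonic maps into Hadamard spaces}\label{maps}

We first recall the definitions of \cite{KS} in their weighted form \cite[Section~4]{HLX}. Maps $u:M\to Y$ are Borel, have separable range, and satisfy $d(u(\cdot),Q)\in L^2_{\loc}(M)$ for $Q\in Y$. Let $\omega_n$ be the volume of the unit ball of $\R^n$. For small $\varepsilon>0$ put
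$$e_\varepsilon(u)(x)=\frac{1}{\omega_n\varepsilon^{n+1}}\int_{S(x,\varepsilon)}d^2(u(x),u(y))\,d\sigma(y),$$
where $\sigma$ is the surface measure of the geodesic sphere $S(x,\varepsilon)$. One writes $u\in W^{1,2}_{\loc}(M,Y)$ if $\limsup_{\varepsilon\to0}\int_M\zeta e_\varepsilon(u)\,d\mu<\infty$ for every continuous $\zeta\ge0$ with compact support.

From \cite[Theorems~1.5.1, 1.6.2 and 1.10]{KS} we take only the basic properties of this definition. Each $u\in W^{1,2}_{\loc}(M,Y)$ has an energy density $|\nabla u|^2\in L^1_{\loc}(M)$, characterized by
\begin{equation}\label{density}
\lim_{\varepsilon\to0}\int_M\zeta e_\varepsilon(u)\,d\mu=\int_M\zeta|\nabla u|^2\,d\mu\qquad\text{for all such }\zeta.
\end{equation}
For $Y=\R$ one recovers the usual space $W^{1,2}_{\loc}(M)$ and the usual $|\nabla u|^2$. The weight plays no role in these statements, since it can be absorbed into $\zeta$.

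The $f$-energy is $E^f(u)=\int_M|\nabla u|^2d\mu$. A map $u\in W^{1,2}_{\loc}(M,Y)$ is \emph{$f$-harmonic} if
\begin{equation}\label{minimal}
\int_\Omega|\nabla u|^2\,d\mu\le\int_\Omega|\nabla v|^2\,d\mu
\end{equation}
whenever $\Omega$ is a relatively compact domain and $v\in W^{1,2}_{\loc}(M,Y)$ agrees with $u$ off a compact subset of $\Omega$. The two densities then agree outside $\Omega$. So for maps of finite $f$-energy, \eqref{minimal} is the inequality $E^f(u)\le E^f(v)$ of \cite{HLX}.

\begin{lemma}\label{sub}
Let $u$ be an $f$-harmonic map into an Hadamard space $Y$, and let $Q\in Y$. Then $\rho=d(u(\cdot),Q)$ is $f$-subharmonic and $|\nabla\rho|\le|\nabla u|$ a.e.
\end{lemma}

\begin{proof}
The triangle inequality gives $e_\varepsilon(\rho)\le e_\varepsilon(u)$. Hence $\rho\in W^{1,2}_{\loc}(M)$, and $|\nabla\rho|\le|\nabla u|$ by \eqref{density}.

Let $0\le\eta\in W^{1,2}(M)$ have compact support, let $t>0$, and set $r=(\rho-t\eta)^+$. Define $v(x)$ to be the point at distance $r(x)$ from $Q$ on the geodesic from $Q$ to $u(x)$. This point depends continuously on $(u(x),r(x))$, so $v$ is Borel with separable range. It agrees with $u$ off the support of $\eta$.

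Given $x,y\in M$, let $\alpha$ be the angle at $Q$ in the Euclidean comparison triangle of $Q,u(x),u(y)$; any $\alpha$ will do if $\rho(x)\rho(y)=0$. The law of cosines and the $\mathrm{CAT}(0)$ inequality give
\begin{align*}
d^2(u(x),u(y))&=(\rho(x)-\rho(y))^2+2\rho(x)\rho(y)(1-\cos\alpha),\\
d^2(v(x),v(y))&\le(r(x)-r(y))^2+2r(x)r(y)(1-\cos\alpha).
\end{align*}
Since $0\le r\le\rho$, we obtain $e_\varepsilon(v)+e_\varepsilon(\rho)\le e_\varepsilon(u)+e_\varepsilon(r)$. Therefore $v\in W^{1,2}_{\loc}(M,Y)$, and by \eqref{density},
$$|\nabla v|^2+|\nabla\rho|^2\le|\nabla u|^2+|\nabla r|^2\quad\text{a.e.}$$
Integrate over a relatively compact domain $\Omega$ containing the support of $\eta$. By \eqref{minimal},
$$\int_\Omega|\nabla\rho|^2d\mu\le\int_\Omega|\nabla r|^2d\mu\le\int_\Omega|\nabla(\rho-t\eta)|^2d\mu.$$
Thus $2D^f(\rho,\eta)\le tD^f(\eta)$, and we let $t\to0$.
\end{proof}

\section{Liouville type theorems}\label{liouville}

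\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be $f$-harmonic with $E^f(u)<\infty$. Choose a sequence $\{Q_j\}$ dense in $u(M)$ and put $\rho_j=d(u(\cdot),Q_j)$, so that $\inf_j\rho_j=0$. By Lemma~\ref{sub}, Proposition~\ref{minimax} applies with $G=|\nabla u|$ and yields $\inf_j\sup_M\rho_j=0$. So for each $k\ge1$ there is a null set $N_k$ such that $u(M\setminus N_k)$ lies in a ball of radius $1/k$. Hence $u$ is constant on $M\setminus\bigcup_kN_k$.
\end{proof}

This completes the proof of the main theorem. It remains to treat the two companion statements. Part (i) follows the idea of \cite{LiWang}, with the ideal boundary point replaced by the additivity of suprema. Part (ii) uses Royden's decomposition, as \cite{HLX} does.

\begin{proof}[Proof of Theorem~\ref{companion}]
(i) If $M$ is compact, then $E^f(u)<\infty$ and Theorem~\ref{main} applies. Otherwise, exhaust $M$ by relatively compact smooth domains $\Omega_k$. For a bounded $f$-subharmonic function $v$, let $H_kv$ be the $f$-harmonic function on $\Omega_k$ with $H_kv-v\in W^{1,2}_0(\Omega_k)$. The weak maximum principle gives $v\le H_kv\le\sup_Mv$ on $\Omega_k$. By interior estimates, every subsequence of $\{H_kv\}$ has a further subsequence converging locally uniformly to an $f$-harmonic function $h$ with $v\le h\le\sup_Mv$. By hypothesis $h$ is constant, so $h=\sup_Mv$. Thus $H_kv\to\sup_Mv$ pointwise. As $H_k$ is additive, so is $v\mapsto\sup_Mv$ on bounded $f$-subharmonic functions.

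Let $\delta>0$. Closed balls in $Y$ are compact, so finitely many balls of radius $\delta$ cover $u(M)$. Call their centers $Q_1,\dots,Q_m$, and put $\rho_j=d(u(\cdot),Q_j)$ and $s_j=\sup_M\rho_j$. At each point of $M$ some $\rho_j$ is at most $\delta$. Lemma~\ref{sub} and additivity therefore give
$$\sum_js_j=\sup_M\sum_j\rho_j\le\sum_js_j-\min_js_j+\delta.$$
So $u$ takes almost all of its values in one closed ball of radius $\delta$. Since $\delta$ is arbitrary, $u$ is constant.

(ii) Fix $Q\in Y$. By Lemma~\ref{sub}, $\rho=d(u(\cdot),Q)$ is an $f$-subharmonic element of $\D$. The functional $D^f$ attains its minimum on the closed affine subspace $\rho+\D_0+\R$, because a minimizing sequence normalized to have mean zero on $B$ is bounded in $\D$. Adding a constant to a minimizer, we obtain an $f$-harmonic $h\in\D$ with $\phi=\rho-h\in\D_0$. The function $\phi$ is $f$-subharmonic, so Lemma~\ref{ideal} gives $\phi^+\in\D_0$ and $D^f(\phi^+)=D^f(\phi,\phi^+)\le0$. Hence $\phi^+$ is constant. Since $h$ is bounded by hypothesis and $0\le\rho\le h+\phi^+$, the map $u$ is bounded.
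\end{proof}

\end{document}
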